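# Extended Computation Tree Logic beyond Deterministic Release

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extended CTL guards the until and release operators with automata. Its model checking problem is known to be in P when until carries a pushdown automaton and release carries a deterministic one. We replace determinism by a bound on *prefix ambiguity*, the number of divergent accepting runs along one word. Prefix ambiguity one covers all deterministic pushdown automata and all unambiguous grammars for prefix-free languages. We show that it permits model checking in randomised polynomial time, while prefix ambiguity two makes the problem undecidable.

No randomness is needed for finite-turn automata of prefix ambiguity one, or for automata of any fixed prefix ambiguity whose stack movements are dictated by the input. This yields a logic with model checking in P that is strictly more expressive than the known one and cannot be embedded into PDL with context-free programs, tests and the $\Delta$-operator.

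## 1 Introduction

The branching-time logic CTL has a tractable model checking problem but describes only regular properties. Axelsson, Hague, Kreutzer, Lange and Latte [2] extended it by letting a formal language select the moments at which an until or release formula takes effect. Their main theorem [2, Thm. 6.1] shows that model checking remains in P with pushdown automata (PDA) on the until operator and deterministic pushdown automata (DPDA) on the release operator. With arbitrary PDA on release it is undecidable.

The restriction on release affects every inevitability property. Take the requirement that each execution of a protocol eventually completes a well-formed message. The message format is normally given by a grammar. Even an unambiguous grammar need not have an equivalent DPDA, for instance when the last symbol of a message announces how its body is to be read.

Determinism is used in [2] to follow all runs of the automaton while guessing a single path of the system. We count the paths on which the property is violated instead. This is sound as long as no path is counted twice, so the relevant parameter is the number of divergent accepting runs along one word. We call it the *prefix ambiguity* of the automaton. For a DPDA it is at most one.

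Our main result (Thm. 5.1) extends the theorem of [2] in three ways.

1. For all release automata of prefix ambiguity one, model checking is in BPP.
2. If they also make boundedly many turns, it is in P.
3. For *synchronous* release automata of any fixed prefix ambiguity, it is in P. Synchronous automata include DPDA, nondeterministic finite automata (NFA) and visibly pushdown automata (VPA). Without a bound on prefix ambiguity, NFA already cause PSPACE-hardness [2].

The bound of one is optimal in the first two statements: at prefix ambiguity two they turn into undecidability and NP-hardness. The gain is also one of expressive power. The second class contains a formula that has no equivalent in the polynomial-time logic of [2], even over finite acyclic systems. We do not know whether BPP can be replaced by P in the first statement.

Sect. 2 defines the logics and the automata classes, and Sect. 3 reviews earlier work. Sect. 4 proves the gain in expressive power. Sect. 5 contains the algorithms and the lower bounds, and Sect. 6 discusses what remains open.

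## 2 Extended CTL and Prefix Ambiguity

A *labeled transition system* (LTS) $\mathcal T=(\mathcal S,\to,\ell)$ has transitions $s\xrightarrow{a}t$ over a finite nonempty alphabet $\Sigma$, and $\ell(s)$ is the set of propositions true in $s$. A path is *maximal* if it is infinite or ends in a state without successors. Its *label* is its sequence of actions.

For classes $\mathfrak A,\mathfrak B$ of automata, the formulas of CTL[$\mathfrak A,\mathfrak B$] are

$$\varphi::=q\mid\varphi\vee\varphi\mid\neg\varphi\mid \mathtt E(\varphi\,\mathtt U^{\mathcal A}\varphi)\mid \mathtt E(\varphi\,\mathtt R^{\mathcal B}\varphi)\qquad(\mathcal A\in\mathfrak A,\ \mathcal B\in\mathfrak B).$$

The temporal operators ask for a maximal path $s_0\xrightarrow{a_1}s_1\xrightarrow{a_2}\cdots$ from the current state such that:

- for $\mathtt E(\varphi\,\mathtt U^{\mathcal A}\psi)$, some position $n$ has $a_1\ldots a_n\in L(\mathcal A)$, $s_n\models\psi$, and $s_i\models\varphi$ for all $i<n$;
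- for $\mathtt E(\varphi\,\mathtt R^{\mathcal B}\psi)$, every position $n$ with $a_1\ldots a_n\in L(\mathcal B)$ has $s_n\models\psi$, or $s_i\models\varphi$ for some $i<n$.

We write $\mathtt{EG}^{\mathcal B}\psi$ for $\mathtt E(\mathtt{ff}\,\mathtt R^{\mathcal B}\psi)$ and $\mathtt{AF}^{\mathcal B}\psi$ for $\neg\mathtt{EG}^{\mathcal B}\neg\psi$. The size of a formula includes the sizes of its automata. Unlike [2], we do not require automata classes to be closed under language equivalence.

A transition of a PDA reads a letter or $\varepsilon$, changes the state, and performs one of $\mathit{push}\,X$, $\mathit{pop}\,X$ and $\mathit{skip}$. Its *kind* is push, pop or skip accordingly. The usual formats translate into this one by keeping the top stack symbol in the state.

A *run* is a finite sequence of transitions executable from the initial state with the empty stack. Its *label* is the word it reads, and it is *accepting* if it ends in a final state. A PDA is *deterministic* if any two distinct transitions enabled after a run read distinct letters of $\Sigma$. Two sequences are *comparable* if one is a prefix of the other.

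**Definition 2.1.** A PDA has *prefix ambiguity at most $k$* if it does not have $k+1$ pairwise incomparable accepting runs whose labels are prefixes of a common word. The class of these automata is $\mathrm{PDA}_k$.

A *turn* of a run is a push followed by a pop with only skips in between. A PDA is *$t$-turn* if its accepting runs have at most $t$ turns. The *shape* of a run records, for each transition, its kind and the letter or $\varepsilon$ that it reads.

**Definition 2.2.** A PDA is *synchronous* if

- (S1) for each $a\in\Sigma$, every run can be extended by a transition reading $a$ or $\varepsilon$, and
- (S2) runs with comparable labels have comparable shapes.

As is usual for unambiguity, membership in these classes is a promise about the input. The algorithms do not test it.

**Proposition 2.3.**

1. *Every DPDA is in $\mathrm{PDA}_1$.*
2. *DPDA, NFA without $\varepsilon$-transitions, and VPA can be made synchronous in polynomial time without changing their accepting runs.*
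3. *An unambiguous grammar for a prefix-free language can be converted in polynomial time into an automaton in $\mathrm{PDA}_1$. If the grammar is linear, the automaton is one-turn.*

*Proof.* 1. Two incomparable runs of a DPDA read different letters where they first diverge. Their labels are therefore incomparable.

2. For DPDA, (S2) follows from the same argument. For NFA and VPA [1], the label determines the shape. To obtain (S1), record the top stack symbol in the state and direct missing moves to a rejecting sink. In a VPA the sink pushes and pops as the letters prescribe.

3. Use the top-down automaton, whose accepting runs correspond bijectively to leftmost derivations. Comparable words of the language are equal, so they have the same accepting run. For a linear grammar, keep the current nonterminal in the state. A rule $A\to uBv$ reads $u$ and pushes $v$, and popping starts only after the last rule. □

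*Example.* Let $C=\{a^nb^nc\mid n\ge1\}\cup\{a^nb^{2n}d\mid n\geq1\}$ be a set of frames whose last letter names the format. It is prefix-free and has an unambiguous linear grammar. Restarting its automaton after each frame gives an automaton for $C^+$. This is again in $\mathrm{PDA}_1$, because a word splits into frames in at most one way. Neither language is deterministic. Writing languages for their automata, we obtain the following formulas of CTL[PDA, $\mathrm{PDA}_1$].

1. $\mathtt{AF}^{C}\mathtt{tt}$: "every execution starts with a complete frame".
2. $\mathtt{AF}^{C^+}\mathit{ack}$: "every execution reaches an acknowledgement directly after a sequence of complete frames".

## 3 Related Formalisms

The closest earlier result is [2, Thm. 6.1]. It places model checking in P for CTL[PDA, DPDA], in PSPACE for CTL[PDA, NFA] and in EXPTIME for CTL[PDA, VPA]. Larger language classes for existential modalities were studied by Axelsson and Lange [3]; that direction is independent of ours. Lange [12] proved that PDL with context-free programs and several further operators has model checking in P. Latte [13] separated test-free PDL over deterministic and over arbitrary context-free programs.

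**PDL with tests and the $\Delta$-operator.** As in [2], we compare our logics with $\Delta\mathrm{PDL}^?[\mathrm{CFL}]$. Its formulas are Boolean combinations of propositions and of *modal* formulas $\langle\mathcal A\rangle\varphi$ and $\Delta\mathcal A$. Here $\mathcal A$ is a PDA over $\Sigma$ and finitely many tests $\psi?$, and each tested $\psi$ counts as a subformula. A test $\psi?$ is a self-loop at every state satisfying $\psi$.

The formula $\langle\mathcal A\rangle\varphi$ asks for a finite path with label in $L(\mathcal A)$ that ends in a $\varphi$-state. The formula $\Delta\mathcal A$ asks for an infinite path whose label $\mathcal A$ accepts under a Büchi condition. This logic contains CTL[PDA, DPDA] [2, Thm. 4.2(3)].

**Counting.** Deciding properties of unambiguous grammars by counting is classical [16], as is Kraft's equality for complete prefix codes [5]. Clemente [6] used weighted counting to put the inclusion of a regular language in an unambiguous one into PSPACE. Balaji et al. [4] improved this to $\mathrm{coRP}^{\mathrm{PP}}$. We reach polynomial time because a failing release formula leaves only finitely many runs to count.

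Polynomial bounds for finitely ambiguous automata go back to Stearns and Hunt [19] for words and Seidl [18] for trees. We borrow Seidl's idea of counting in a small field, together with the weighted VPA of Kiefer et al. [11]. Synchronous automata are a variant of the height-deterministic automata of Nowotka and Srba [15].

We use the following published results.

**Theorem 3.1.**

1. *Equality of two integers given by circuits over $+$, $\times$ and integer constants is in coRP* [17].
2. *There is an unambiguous linear grammar whose language has a non-context-free complement* [14], *strengthening* [10].
3. *Every $\omega$-language accepted by a Büchi PDA is a finite union of sets $UV^\omega$ with $U,V$ context-free* [7].
4. *Every language over a finite alphabet has finitely many minimal words in the subsequence order* [9]. *Every language closed under taking subsequences is regular* [8].

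## 4 Expressivity

**Theorem 4.1.** *There is a one-turn automaton $\mathcal B\in\mathrm{PDA}_1$ such that $\mathtt{EG}^{\mathcal B}\mathtt{ff}$ is not equivalent to any formula of $\Delta\mathrm{PDL}^?[\mathrm{CFL}]$, even over finite acyclic LTS. In particular, it is not equivalent to any formula of* CTL[PDA, DPDA].

We show that an equivalent formula would yield a context-free grammar for the complement in Thm. 3.1(2). The difficulty is that nested tests can inspect the system from intermediate states. The systems below make all such inspections uninformative, except on an initial segment of fixed length.

Let $L_0\subseteq\Lambda^*$ be the language of Thm. 3.1(2), let $S_0$ be the start symbol of its grammar, and let $K=\Lambda^*\setminus L_0$. With fresh letters $c,d,\#$, put

$$L=\{d^nwc^m\#\mid w\in\Lambda^*,\text{ and } m<n \text{ or } (m=n\text{ and }w\in L_0)\}.$$

This language is prefix-free. It has an unambiguous linear grammar, obtained by adding the rules

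$$S\to A\#,\qquad A\to dAc\mid dD\mid S_0,\qquad D\to dD\mid E,\qquad E\to aE\mid\varepsilon\quad(a\in\Lambda).$$

Let $\mathcal B$ be the automaton given by Prop. 2.3(3).

For $n\ge2$, $r\ge0$ and $W\subseteq\Lambda^*$, define a finite acyclic LTS $\mathcal T(n,r,W)$ in which no proposition holds anywhere. It has four *zones*.

- The *head* has states $g_n,\dots,g_1$. Its transitions are $g_i\xrightarrow d g_{i-1}$ for $i>1$, and $g_1\xrightarrow d(\varepsilon,j)$ for all $j\le r$.
- The *middle* has states $(u,j)\in\Lambda^*\times\mathbb N$ with $|u|+j\le r$. Its transitions are $(u,j)\xrightarrow a(ua,j')$ for $a\in\Lambda$ and $j'<j$, and $(u,j)\xrightarrow c h_i$ for $i<n$. If $u\in W$, there is also $(u,j)\xrightarrow c h_n$.
- The *tail* has states $h_1,\dots,h_n$. Its transitions are $h_i\xrightarrow c h_{i'}$ for $i'<i$, and $h_i\xrightarrow\# e$.
- The *end* is the single state $e$.

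The maximal paths from $g_n$ have labels $d^nwc^m\#$ with $|w|\le r$ and $1\le m\le n$, where $m=n$ is possible exactly for $w\in W$. Hence

$$\mathcal T(n,r,W),g_n\models\mathtt{EG}^{\mathcal B}\mathtt{ff}\quad\text{iff}\quad W\cap K\text{ contains a word of length at most }r.\tag{1}$$

For a modal formula $\chi$, the *$\chi$-type* of a state is the set of proper subformulas of $\chi$ that it satisfies. The *$\chi$-label* of a finite path $s_0\xrightarrow{a_1}\cdots\xrightarrow{a_m}s_m$ is the word $(\tau_0,a_1)\cdots(\tau_{m-1},a_m)\,\tau_m$, where $\tau_i$ is the $\chi$-type of $s_i$.

**Lemma 4.2.** *For each modal formula $\chi$ there is a context-free language $C_\chi$ with the following property. In every finite acyclic LTS, $s\models\chi$ iff some finite path from $s$ has its $\chi$-label in $C_\chi$.*

*Proof.* An *expansion* of a $\chi$-label replaces each $(\tau,a)$ by a sequence of tests true in $\tau$, followed by $a$. It replaces the last letter $\tau$ by a sequence of tests true in $\tau$. Expansion is a rational relation, so the labels with an expansion in a given context-free language form a context-free language.

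For $\chi=\langle\mathcal A\rangle\varphi$, take the labels whose last type contains $\varphi$ and which have an expansion in $L(\mathcal A)$.

For $\chi=\Delta\mathcal A$, write $L(\mathcal A)=\bigcup_iU_iV_i^\omega$ by Thm. 3.1(3). In a finite acyclic LTS, an infinite path eventually performs only tests at a single state. So we take the labels which, for some $i$, have an expansion in $U_iV_i^*$ and a last type $\tau$ such that $V_i$ contains a nonempty sequence of tests true in $\tau$. □

We call a path as in Lemma 4.2 a *witness* for $\chi$. Put $\mathcal F=\mathcal T(n,r,\Lambda^*)$. For fixed $n$, the part of $\mathcal F$ reachable from $(u,j)$ depends, up to isomorphism, only on $j$. The same therefore holds for the formulas true at $(u,j)$.

**Lemma 4.3.** *For every formula $\psi$ of $\Delta\mathrm{PDL}^?[\mathrm{CFL}]$ there is an $n\geq2$ such that, for all $r$ and $W$, each state outside the head satisfies the same subformulas of $\psi$ in $\mathcal T(n,r,W)$ as in $\mathcal F$.*

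*Proof.* We first obtain two constants that depend only on $\psi$.

*Claim 1. There is an $n_0$ such that all $h_i$ with $i\ge n_0$ satisfy the same subformulas of $\psi$.*

The part reachable from $h_i$ depends only on $i$. We show by induction on the subformula $\chi$ that its truth at $h_i$ is eventually constant. Only modal $\chi$ need an argument. Suppose the $\chi$-type of $h_i$ is constant for $i\ge i_0$. For $i'>i\ge i_0$, every transition of $h_i$ is also available at $h_{i'}$. A witness from $h_i$ thus gives one from $h_{i'}$. So the truth of $\chi$ is monotone for $i\ge i_0$, and hence eventually constant.

*Claim 2. There is an $N$ such that, for all $n$ and $r$, every modal subformula of $\psi$ that holds at a middle state of $\mathcal F$ has a witness with at most $N$ states.*

Extend each letter of a $\chi$-label by the zone of its state. Call an extended word *well-formed* if exactly its last letter lacks an action, and consecutive letters follow one of the patterns

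$$\text{middle}\xrightarrow{\Lambda}\text{middle},\quad \text{middle}\xrightarrow{c}\text{tail},\quad \text{tail}\xrightarrow{c}\text{tail},\quad \text{tail}\xrightarrow{\#}\text{end}.$$

Let $C'_\chi$ be the set of well-formed words that project into $C_\chi$. Apply Thm. 3.1(4) to the left quotients of $C'_\chi$ by single letters, for all modal subformulas $\chi$. This gives an $N$ such that each word of $C'_\chi$ has a subsequence in $C'_\chi$ that retains the first position and has length at most $N$.

Given a witness from a middle state, keep only the states at the positions of such a subsequence. The indices $j$ in the middle and $i$ in the tail still decrease strictly. Adjust the components $u$ to the actions now read; this does not affect types. By well-formedness, the result is a path of $\mathcal F$ from the same state, and it is a witness.

Now put $n=n_0+N+1$ and prove the lemma by induction on the subformula $\chi$. Only a modal $\chi$ at a middle state needs an argument. By induction, $\chi$-types outside the head agree in the two systems. A witness in $\mathcal T(n,r,W)$ is thus a witness in $\mathcal F$.

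Conversely, take a witness in $\mathcal F$ with at most $N$ states. Replace its states $h_i$ with $i\ge n_0$, in order, by $h_{n-1},h_{n-2},\dots$. The new indices remain at least $n_0$, so we obtain a path with the same $\chi$-label. It avoids $h_n$ and therefore exists in $\mathcal T(n,r,W)$. □

*Proof of Thm. 4.1.* Suppose $\psi$ is equivalent to $\mathtt{EG}^{\mathcal B}\mathtt{ff}$ over finite acyclic LTS, and fix $n$ by Lemma 4.3.

For a modal subformula $\chi$, let $\tau_\chi(j)$ be the $\chi$-type of the states $(u,j)$. It does not depend on $u$, $r$ or $W$. Let $R_\chi$ be the set of sequences $\tau_\chi(j_0)\cdots\tau_\chi(j_m)$ with $j_0>\dots>j_m$, together with the empty sequence. It is closed under subsequences and hence regular.

For words $z,z'$ of length at most $n+1$ over the alphabet of $\chi$-labels, let $H(\chi,z,z')$ be the set of all $v_1\ldots v_m\in\Lambda^*$ such that

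$$z\,(\sigma_0,v_1)\cdots(\sigma_{m-1},v_m)\,(\sigma_m,c)\,z'\in C_\chi\quad\text{for some }\sigma_0\ldots\sigma_m\in R_\chi .$$

There are finitely many of these languages, and each is context-free. We show that every $w\in K$ lies in one that is disjoint from $L_0$.

Let $r\ge|w|$, $\mathcal T=\mathcal T(n,r,L_0)$ and $\mathcal T'=\mathcal T(n,r,L_0\cup\{w\})$. By (1), the two systems disagree on $\psi$ at $g_n$. Choose a minimal subformula $\chi$ on which they disagree at some state. Then $\chi$ is modal, all $\chi$-types agree, and by Lemma 4.3 the state is some $g_i$.

Since $\mathcal T'$ only adds transitions to $\mathcal T$, the formula $\chi$ holds at $g_i$ in $\mathcal T'$ and fails there in $\mathcal T$. Its witness uses a new transition $(w,j)\xrightarrow c h_n$. Let $z$ be the part of its $\chi$-label that belongs to head states, and $z'$ the part from $h_n$ onwards. Then $w\in H(\chi,z,z')$.

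One triple $(\chi,z,z')$ arises in this way for infinitely many $r$. Suppose $v\in H(\chi,z,z')\cap L_0$, by a sequence in $R_\chi$ that comes from $j_0>\dots>j_m$. Choose one of those $r$ with $r\ge j_0$. In $\mathcal T$, go from $g_i$ to $(\varepsilon,j_0)$, then read $v$ along the indices $j_1,\dots,j_m$. Move to $h_n$, which is possible because $v\in L_0$, and finish as the old witness did. This path witnesses $\chi$ at $g_i$ in $\mathcal T$, a contradiction.

So $K$ is the union of those $H(\chi,z,z')$ that are disjoint from $L_0$. It is therefore context-free, contrary to the choice of $L_0$. □

## 5 Model Checking

The table gives the combined complexity of model checking CTL[PDA, $\mathfrak B$] over finite LTS. Its entries describe the class $\mathfrak B$ by prefix ambiguity and stack behaviour. DPDA belong to the top left entry.

| prefix ambiguity | synchronous | boundedly many turns | arbitrary PDA |
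|---|---|---|---|
| at most 1 | in P | in P | in BPP |
| at most $k$, for fixed $k\ge2$ | in P | NP-hard | undecidable |

### 5.1 Upper Bounds

**Theorem 5.1.** *Model checking finite LTS against* CTL[PDA, $\mathfrak B$] *is*

1. *in BPP for $\mathfrak B=\mathrm{PDA}_1$;*
2. *in P for the $t$-turn automata in $\mathrm{PDA}_1$, with running time polynomial in $t$ as well;*
3. *in P for the synchronous automata in $\mathrm{PDA}_k$, for every fixed $k$.*

As in [2], we evaluate subformulas bottom-up and then treat them as propositions. Until formulas take polynomial time by [2, Lemma 6.2]. It remains to decide $\mathcal T,s_0\models\varphi$ for $\varphi=\mathtt E(x\,\mathtt R^{\mathcal B}y)$ with propositions $x,y$. There are polynomially many such questions, so repetition makes the total error in Part 1 smaller than $1/3$. The following lemmas answer them.

We begin with a construction common to all three parts. Form an LTS $\mathcal U$ from $\mathcal T$ in three steps:

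- delete the transitions leaving $x$-states;
- add a state $\top$ that satisfies $y$;
- give every state without successors, including $\top$, one transition to $\top$ with an arbitrary action.

From now on, paths are paths of $\mathcal U$ starting in $s_0$.

Let $\mathcal P$ be the product of $\mathcal U$ and $\mathcal B$. It is a PDA whose input letters are the transitions of $\mathcal U$. For a transition of $\mathcal B$ from $q$ to $q'$ that reads $a$, and for each $e=(s\xrightarrow a s')$, it has a transition from $(s,q)$ to $(s',q')$ that reads $e$. An $\varepsilon$-transition of $\mathcal B$ leaves $s$ unchanged. Stack operations are those of $\mathcal B$. The initial state $p_0$ pairs $s_0$ with the initial state of $\mathcal B$. A run of $\mathcal P$ thus amounts to a finite path together with a run of $\mathcal B$ on its label.

A state $(s,q)$ is *bad* if $q$ is final and $y\notin\ell(s)$. An *alarm* is a run of $\mathcal P$ that ends in a bad state while none of its proper prefixes does. For a finite or infinite path $\pi$, let $\mathrm{al}(\pi)$ be the number of alarms whose path is a prefix of $\pi$.

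**Lemma 5.2.** *We have $s_0\models\varphi$ iff $\mathrm{al}(\pi)=0$ for some infinite path $\pi$. If $\mathcal B\in\mathrm{PDA}_k$, then $\mathrm{al}(\pi)\le k$ for all $\pi$.*

*Proof.* The release condition constrains a maximal path of $\mathcal T$ only up to and including its first $x$-state. The constrained parts are exactly the infinite paths of $\mathcal U$, cut off before $\top$. So $\varphi$ holds iff some infinite path has no prefix that has its label in $L(\mathcal B)$ and ends in a state violating $y$. Such a prefix exists iff some run of $\mathcal P$ along the path ends in a bad state. The shortest prefix of that run which ends in a bad state is an alarm. This proves the first statement.

A run of $\mathcal P$ along $\pi$ is determined by its run of $\mathcal B$, and distinct alarms are incomparable. Distinct alarms along $\pi$ therefore give incomparable accepting runs of $\mathcal B$ on prefixes of the label of $\pi$. There are at most $k$ of these. □

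Give each transition of $\mathcal U$ leaving $s$ the weight $1/\deg(s)$, where $\deg(s)$ is the number of transitions leaving $s$. A transition of $\mathcal P$ has the weight of the letter it reads, or weight 1 if it reads $\varepsilon$. The weight of a sequence is the product of the weights of its members.

**Lemma 5.3.** *Let $\mathcal B\in\mathrm{PDA}_1$. Then $s_0\not\models\varphi$ iff there are finitely many alarms and their weights sum to 1.*

*Proof.* By Lemma 5.2, distinct alarms have incomparable paths, and $\varphi$ fails iff $\mathrm{al}(\pi)=1$ for all infinite $\pi$.

Suppose $\varphi$ fails. The finite paths with $\mathrm{al}=0$ form a finitely branching tree without an infinite branch. By König's lemma this tree is finite. Every proper prefix of the path of an alarm lies in it, so only finitely many paths carry an alarm. Each carries just one, so there are finitely many alarms.

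Now suppose there are finitely many alarms, and let $N$ bound the lengths of their paths. The paths of length $N$ have positive weights that sum to 1. The extensions to length $N$ of a given path together have the weight of that path. So the total weight of the alarms equals the total weight of the paths of length $N$ with $\mathrm{al}=1$. This is 1 iff all paths of length $N$ have $\mathrm{al}=1$. As every state of $\mathcal U$ has a successor, that holds iff $\varphi$ fails. □

**Lemma 5.4.** *For $\mathcal B\in\mathrm{PDA}_1$, the condition of Lemma 5.3 can be decided in polynomial time with one equality test between integers given by circuits. If $\mathcal B$ is $t$-turn, it can be decided deterministically in time polynomial in $|\mathcal T|$, $|\mathcal B|$ and $t$.*

*Proof.* Delete the transitions of $\mathcal P$ that leave bad states. The alarms are then exactly the runs ending in bad states. They are generated from $\langle p_0\rangle$ by the following grammar, whose terminals are the transitions of $\mathcal P$.

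$$\begin{array}{lll}
\text{(a)}&[p,p]\to\varepsilon\\
\text{(b)}&[p,q]\to\theta\,[p',q]&\theta\text{ a skip from }p\text{ to }p'\\
\text{(c)}&[p,q]\to\theta\,[p',r]\,\theta'\,[r',q]&\theta\text{ a push of }X\text{ from }p\text{ to }p',\ \ \theta'\text{ a pop of }X\text{ from }r\text{ to }r'\\
\text{(d)}&\langle p\rangle\to[p,q]&q\text{ bad}\\
\text{(e)}&\langle p\rangle\to[p,q]\,\theta\,\langle q'\rangle&\theta\text{ a push from }q\text{ to }q'
\end{array}$$

The nonterminal $[p,q]$ generates the sequences that lead from $p$ to $q$ and start and end with the empty stack. Such a sequence has a unique parse, determined by its first transition and, if that is a push, by the matching pop. The nonterminal $\langle p\rangle$ generates the sequences that lead from $p$ with the empty stack to a bad state. Such a sequence must be split at the last moment when the stack is empty. So every nonterminal is unambiguous.

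Remove the useless nonterminals. If $\langle p_0\rangle$ is removed, there are no alarms and $\varphi$ holds. Otherwise consider the dependency graph of the remaining nonterminals. A rule of type (d) lies on no cycle, and rules of types (b), (c) and (e) contain a terminal. Hence there are infinitely many alarms iff this graph has a cycle.

Suppose it has none, and let $v(A)$ be the total weight of the words generated by $A$. By unambiguity,

$$v(A)=\sum_{A\to X_1\cdots X_j}v(X_1)\cdots v(X_j),$$

where $v(\theta)$ is the weight of the terminal $\theta$. These equations form a polynomial-size circuit for $v(\langle p_0\rangle)$. Keeping numerators and denominators in separate gates turns it into a circuit over $+$ and $\times$ with integer constants. The value is 1 iff its numerator equals its denominator. This is the required test.

Now let $\mathcal B$ be $t$-turn, and let $m$ be the number of nonterminals. A branch of a parse tree contains at most $m$ nonterminal nodes. An innermost matched pair of a push and a pop is a turn, so an alarm has at most $t$ such pairs. Every node of type (c) lies on the branch leading to one of them, so there are at most $tm$ nodes of type (c). The nodes of type (e) lie on a single branch, so there are at most $m$ of them.

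No other node has two nonterminal children. The tree therefore has at most $m(tm+m+1)$ nonterminal nodes, and every alarm has length at most $\lambda=2m(tm+m+1)$.

Each remaining nonterminal generates only factors of alarms. Let $\delta$ be the number of transitions of $\mathcal P$, and let $b=\prod_s\deg(s)$. Then $b^\lambda v(A)$ is an integer of size at most $b^\lambda(\delta+1)^\lambda$. All values thus have polynomially many bits, and we evaluate the equations exactly. □

Together with Thm. 3.1(1), this proves Parts 1 and 2.

For Part 3, let $\mathcal B\in\mathrm{PDA}_k$ be synchronous. We use the product $\mathcal P$ with all its transitions. The *trace* of a transition of $\mathcal P$ consists of its kind and the letter or $\varepsilon$ that it reads. Traces of sequences are taken transition by transition.

For a sequence $\rho$ of transitions, let $\nu(\rho)$ be the number of alarms whose trace is a prefix of the trace of $\rho$. If $\rho$ is a run with path $\pi$, then $\nu(\rho)\le\mathrm{al}(\pi)\le k$. Call a run *quiet* if $\nu(\rho)=0$.

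**Lemma 5.5.** *We have $s_0\models\varphi$ iff there are infinitely many quiet runs.*

*Proof.* Let $\pi$ be an infinite path with $\mathrm{al}(\pi)=0$. By (S1) there are arbitrarily long runs along $\pi$, and all of them are quiet.

Conversely, the quiet runs are closed under prefixes. If there are infinitely many, König's lemma gives an infinite sequence $\rho$ all of whose finite prefixes are quiet runs. It reads a finite or infinite path, which we extend to an infinite path $\pi$ if necessary.

Suppose there is an alarm along $\pi$. Let $\rho'$ be the prefix of $\rho$ with the same number of transitions. By (S2), the two underlying runs of $\mathcal B$ have equal shapes. Both follow $\pi$, so the alarm and $\rho'$ have equal traces. Then $\rho'$ is not quiet, a contradiction. Hence $\mathrm{al}(\pi)=0$. □

To detect infinitely many quiet runs we use weighted VPA. Consider an alphabet whose letters each have a kind. A word is *proper* if each pop has a matching earlier push, and *balanced* if in addition each push is matched.

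A weighted VPA of dimension $D$ over a field has a row vector $\alpha$ and a column vector $\beta$. It has a $D\times D$ matrix $M_\theta$ for each skip letter $\theta$, and a matrix $M_{\theta,X}$ for each push or pop letter $\theta$ and stack symbol $X$. On proper words, put

$$\begin{aligned}
M(\varepsilon)&=I,\\
M(\theta w)&=M_\theta\,M(w)&&\text{for a skip }\theta,\\
M(\theta u\theta'w)&=\Big(\sum_XM_{\theta,X}\,M(u)\,M_{\theta',X}\Big)M(w)&&\text{for a push }\theta\text{ matched by }\theta',\\
M(\theta w)&=\Big(\sum_XM_{\theta,X}\Big)M(w)&&\text{for an unmatched push }\theta.
\end{aligned}\tag{2}$$

The automaton computes $f(w)=\alpha M(w)\beta$, which is the total weight of its runs on $w$. Block-diagonal matrices compute the sum of two such functions. Kronecker products, with pairs as stack symbols, compute their pointwise product.

**Lemma 5.6.** *Over a fixed finite field, one can decide in polynomial time whether a weighted VPA has $f(w)\ne0$ for infinitely many proper words $w$.*

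*Proof.* Define the *height* of a proper word as the depth of the recursion (2). There are finitely many words of each height. Let $V_h$ be the span of the matrices $M(w)$ for balanced $w$ of height at least $h$. Let $W_h$ be the corresponding span for proper $w$.

The right-hand sides of (2) are linear in each of $M(u)$ and $M(w)$. So $V_0$ and $W_0$ can be computed by starting from $I$ and applying these operations to basis elements until the dimensions stop growing. For $V_0$ the last rule is omitted.

A word has height at least $h+1$ iff one of its immediate components in (2) has height at least $h$. Hence $V_{h+1}$ and $W_{h+1}$ are spanned by the results of the same operations, with one argument taken from level $h$ and the other, if there is one, from level 0. Thus $(V_{h+1},W_{h+1})$ is determined by $(V_h,W_h)$, in the same way for every $h$, and is computable from it in polynomial time.

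The spaces decrease and have total dimension at most $2D^2$. They are therefore constant from $h=2D^2$ onwards. Infinitely many words have $f(w)\neq0$ iff such words have unbounded height. This holds iff the functional $A\mapsto\alpha A\beta$ is nonzero on every $W_h$, and so iff it is nonzero on $W_{2D^2}$. □

**Lemma 5.7.** *For fixed $k$, one can decide in polynomial time whether there are infinitely many quiet runs.*

*Proof.* Work over the integers modulo a prime greater than $k$, with the transitions of $\mathcal P$ as letters. Let $\mathrm{run}(w)$ be 1 if $w$ is a run of $\mathcal P$, and 0 otherwise. This function is computed by $\mathcal P$ itself, reading the names of its transitions.

The function $\nu$ is computed by the following weighted VPA. Its states are the states of $\mathcal P$ that are not bad, and one further state $z$, which is the only final state. On reading $\theta$, it simulates any transition of $\mathcal P$ with the same trace as $\theta$. If that transition leads to a bad state, it moves to $z$ instead. Matrix entries count the available transitions. It starts in $p_0$, or in $z$ if $p_0$ is bad.

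In $z$ it stays forever, pushing one fixed symbol on push letters and popping any symbol on pop letters. On a proper word this continuation exists and is unique. Its accepting runs therefore correspond bijectively to the alarms counted by $\nu$.

It follows that

$$f(w)=\mathrm{run}(w)\cdot\prod_{j=1}^k\big(j-\nu(w)\big)$$

is computed by a weighted VPA of size $|\mathcal P|^{O(k)}$. On runs we have $0\le\nu\le k$. So $f(w)=k!\ne0$ if $w$ is a quiet run, and $f(w)=0$ otherwise. Now apply Lemma 5.6. □

This completes the proof of Thm. 5.1. Since release subformulas are handled one at a time, a formula may mix automata from Parts 2 and 3.

**Corollary 5.8.** *Let $\mathfrak B$ consist of the automata in $\mathrm{PDA}_1$ that are synchronous or one-turn. Then model checking* CTL[PDA, $\mathfrak B$] *is P-complete. This logic is strictly more expressive than* CTL[PDA, DPDA] *and is not contained in $\Delta\mathrm{PDL}^?[\mathrm{CFL}]$.*

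*Proof.* Combine Prop. 2.3, Thm. 4.1 and Thm. 5.1. Hardness for P holds already for until formulas [2, Lemma 6.5]. □

### 5.2 Lower Bounds

**Theorem 5.9.**

1. *There is a fixed unambiguous one-counter automaton $\mathcal B\in\mathrm{PDA}_2$ for which model checking $\mathtt{EG}^{\mathcal B}\mathtt{ff}$ over finite LTS is undecidable.*
2. *Model checking $\mathtt{EG}^{\mathcal B}\mathtt{ff}$ is NP-hard for one-turn automata $\mathcal B\in\mathrm{PDA}_2$.*

*Proof.* In both parts, $\mathcal B$ chooses between two DPDA by an initial $\varepsilon$-transition. By Prop. 2.3(1) it is then in $\mathrm{PDA}_2$.

1. Use the actions $\mathit{inc}_i,\mathit{dec}_i,\mathit{zero}_i$ for $i=1,2$. The $i$-th DPDA tracks counter $i$, starting from zero. It accepts and stops at the first $\mathit{dec}_i$ applied to zero, or the first $\mathit{zero}_i$ applied to a positive value. The words accepted by the two DPDA end in different letters, so $\mathcal B$ is unambiguous.

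Given a deterministic two-counter machine, take its control graph as the LTS, and add a $\mathit{dec}_1$-loop at the halting state. All maximal paths are infinite. A path has no prefix in $L(\mathcal B)$ iff all its counter operations are legal. The added loop cannot be taken legally forever. So the formula holds at the initial state iff the machine does not halt.

2. Take a CNF formula with $n$ variables and $m$ clauses. Consider bit strings $B_1\cdots B_{2m+1}$ made of blocks of length $n$, each read as an assignment. An acyclic LTS of polynomial size has, as labels of its maximal paths, exactly the strings in which $B_{2j-1}$ satisfies clause $j$ for every $j\le m$.

The first DPDA accepts as soon as it finds that $B_1\cdots B_{2m}$ is not a palindrome. The second does the same for $B_2\cdots B_{2m+1}$. Both count positions in their states and make one turn.

If neither accepts a prefix, then $B_i=B_{2m+1-i}^R=B_{i+2}$ for $1\le i<2m$, where $R$ denotes reversal. All odd blocks are then equal, and they satisfy the CNF formula. Conversely, a satisfying assignment alternating with its reversal labels a maximal path on which neither DPDA accepts. □

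## 6 Conclusion and Further Work

The release operator of Extended CTL does not need deterministic automata for efficient model checking. For pushdown automata, the boundary between randomised polynomial time and undecidability lies between prefix ambiguity one and two. Deterministic polynomial time already reaches properties that neither CTL[PDA, DPDA] nor $\Delta\mathrm{PDL}^?[\mathrm{CFL}]$ can express.

The main open question is whether model checking the whole of CTL[PDA, $\mathrm{PDA}_1$] is in P. By Lemma 5.4, this would follow from a deterministic polynomial-time equality test for integer circuits. Conversely, such a model checker would decide whether an unambiguous grammar for words of one given length, written in binary, generates all words of that length. We know no deterministic polynomial-time algorithm for this special case.

Thm. 4.1 does not cover the converse, intersection and complement operators on programs that are also treated in [12]. It would be interesting to know whether the separation extends to them.

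## References

1. R. Alur, P. Madhusudan. Visibly pushdown languages. STOC 2004.
2. R. Axelsson, M. Hague, S. Kreutzer, M. Lange, M. Latte. Extended computation tree logic. arXiv, June 2010; also LPAR-17, 2010. Numbering follows the arXiv version.
3. R. Axelsson, M. Lange. Formal language constrained reachability and model checking propositional dynamic logics. RP 2011.
4. N. Balaji, L. Clemente, K. Nosan, M. Shirmohammadi, J. Worrell. Multiplicity problems on algebraic series and context-free grammars. LICS 2023; arXiv:2304.14145.
5. J. Berstel, D. Perrin, C. Reutenauer. *Codes and Automata*. Cambridge University Press, 2010.
6. L. Clemente. On the complexity of the universality and inclusion problems for unambiguous context-free grammars. arXiv:2008.04667, 2020.
7. R. S. Cohen, A. Y. Gold. Theory of $\omega$-languages I: Characterizations of $\omega$-context-free languages. *J. Comput. Syst. Sci.* 15, 1977.
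8. L. H. Haines. On free monoids partially ordered by embedding. *J. Combinatorial Theory* 6, 1969.
9. G. Higman. Ordering by divisibility in abstract algebras. *Proc. London Math. Soc.* (3) 2, 1952.
10. T. N. Hibbard, J. Ullian. The independence of inherent ambiguity from complementedness among context-free languages. *J. ACM* 13, 1966.
11. S. Kiefer, A. S. Murawski, J. Ouaknine, B. Wachter, J. Worrell. On the complexity of the equivalence problem for probabilistic automata. FoSSaCS 2012; arXiv:1112.4644.
12. M. Lange. Model checking propositional dynamic logic with all extras. *J. Applied Logic* 4, 2006.
13. M. Latte. Separation of test-free propositional dynamic logics over context-free languages. GandALF 2011.
14. O. Martynova, A. Okhotin. Non-closure under complementation for unambiguous linear grammars. arXiv:2210.02329, 2022.
15. D. Nowotka, J. Srba. Height-deterministic pushdown automata. MFCS 2007.
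16. A. Salomaa, M. Soittola. *Automata-Theoretic Aspects of Formal Power Series*. Springer, 1978.
17. A. Schönhage. On the power of random access machines. ICALP 1979.
18. H. Seidl. Deciding equivalence of finite tree automata. *SIAM J. Comput.* 19, 1990.
19. R. E. Stearns, H. B. Hunt III. On the equivalence and containment problems for unambiguous regular expressions, regular grammars and finite automata. *SIAM J. Comput.* 14, 1985.
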